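\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand\wt{\operatorname{wt}}
\newcommand\urr{\operatorname{urr}}
\newcommand\topone{\operatorname{topone}}
\newcommand\row{\operatorname{row}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
{\large\bf On the Positivity of Koornwinder Moments of Arbitrary Shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Koornwinder moments are ratios of determinants in the partition functions of the
asymmetric exclusion process, which generalize the generating functions of permutation
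tableaux. Rains conjectured that their numerators have nonnegative coefficients in the
boundary rates $\alpha,\beta,\gamma,\delta$, the fugacity $\xi$ and the asymmetry $q$.
We prove the big $q$-Jacobi degeneration of this conjecture for every partition, with
$q$ and all four rates kept as variables. In terms of the original numerators, each
monomial in the rates admits an explicit interval of powers of $\xi$, and we prove that
the coefficients at both ends of this interval lie in $\mathbb N[q]$. In particular, the
two lowest homogeneous components of every numerator have nonnegative coefficients. The
lowest one is a principally specialized Schur function times a modified Macdonald
polynomial. The proof rests on a sequence of totally positive tridiagonal matrices. The
conjecture for the interior coefficients is not settled here.
\end{abstract}

\section{Introduction}

The subject of this paper is a positivity conjecture of Rains, recorded by Corteel and
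Williams \cite{CW18}, on certain signed sums that grew out of the enumeration of
permutation tableaux. These tableaux are due to Steingr\'{\i}msson and Williams
\cite{SW}. Signed sums over single tableaux were evaluated by Corteel and Kim \cite{CK}
and by Chen and Zhou \cite{CZ}. In the conjecture of Rains the signs come from a
determinant, and the question is whether all negative terms cancel.

A permutation tableau is a Ferrers diagram, possibly with empty rows, filled with $0$'s
and $1$'s so that every column contains a $1$ and no $0$ has both a $1$ above it and a
$1$ to its left. Let $\mathcal{PT}(n)$ be the set of those with $n$ rows and columns in
total. For a tableau $T$, let $\row(T)$ be its number of rows, $\topone(T)$ the number of
$1$'s in its first row, and $\wt(T)$ the number of $1$'s minus the number of columns.
Let $\urr(T)$ be the number of rows in which no $0$ has a $1$ above it.

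Permutation tableaux are linked to the exclusion process by the matrix ansatz of
Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Let
$F=\mathbb Q(\alpha,\beta,\gamma,\delta,q)$. There is an $F$-linear functional
$\langle\cdot\rangle$ on noncommutative polynomials in $D$ and $E$ such that
$\langle1\rangle=1$ and, for all words $w,w'$,
\begin{align}
\langle w(DE-qED)w'\rangle&=\langle w(D+E)w'\rangle,\label{bulk}\\
\langle(\alpha E-\gamma D)w\rangle&=\langle w\rangle=\langle w(\beta D-\delta E)\rangle,
\label{boundary}
\end{align}
see \cite{USW,CW11}. The partition function is $Z_n=\langle(\xi D+E)^n\rangle$. For
$\gamma=\delta=0$, Corteel and Williams \cite{CW07} proved that
\[
Z_n=\sum_{T\in\mathcal{PT}(n+1)}\xi^{\row(T)-1}q^{\wt(T)}\alpha^{-\topone(T)}\beta^{1-\urr(T)}.
\]
For general rates, the same role is played by staircase tableaux \cite{CW11}.

Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be a partition, with zero parts allowed. The
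Koornwinder moment of shape $\lambda$ and its numerator are
\begin{equation}\label{defM}
M_\lambda=\frac{\det(Z_{\lambda_i+2m-i-j})_{i,j=1}^m}{\det(Z_{2m-i-j})_{i,j=1}^m},
\qquad
N_\lambda=M_\lambda\prod_{(i,j)\in\lambda}(\alpha\beta-\gamma\delta q^{2m-2-i+j}).
\end{equation}
After a change of variables, $M_\lambda$ is the average of the Schur polynomial
$s_\lambda$ against the Koornwinder density at $t=q$. Cho, Kim, Kim, Lee, Liu and Song
\cite[Proposition 6.4]{CKKLLS} showed that the product in \eqref{defM} is the minimal
denominator of $M_\lambda$. In particular $N_\lambda$ is a polynomial, and we write
\[
N_\lambda=\sum_{a,b,c,d,e}N_\lambda^{a,b,c,d,e}(q)\,\alpha^a\beta^b\gamma^c\delta^d\xi^e .
\]
With this normalization, the conjecture of Rains \cite[Conjecture 4.4]{CW18} reads as
follows.

\begin{conj}\label{rains}
All the polynomials $N_\lambda^{a,b,c,d,e}(q)$ lie in $\mathbb N[q]$.
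\end{conj}

Corteel, Mandelshtam and Williams \cite{CMW} proved Conjecture \ref{rains} when $\lambda$
has one nonzero row. In that case $M_\lambda$ is the partition function of the
two-species exclusion process. The case of one column was proved by Kim \cite{Kim} for
$\gamma=\delta=0$, and by Cho, Kim and Kim \cite{CKK} in general. For arbitrary shapes,
the specializations $(\xi,q)=(1,1)$ and $(\xi,q)=(1,0)$ are treated in
\cite{CW18,CKKLLS}.

Our main result holds for every shape, and no variable is given a numerical value.

\begin{thm}\label{main}
Let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be any partition. Then
$N_\lambda^{a,b,c,d,e}(q)=0$ unless
\begin{equation}\label{range}
|\lambda|-b-c\le e\le a+d .
\end{equation}
If $e=|\lambda|-b-c$ or $e=a+d$, then $N_\lambda^{a,b,c,d,e}(q)\in\mathbb N[q]$.
\end{thm}

As we shall see, Theorem \ref{main} is the full analogue of Conjecture \ref{rains} for
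the relations $DE-qED=E$ and $DE-qED=D$, which correspond to shifted big $q$-Jacobi
polynomials. It falls short of Conjecture \ref{rains} itself, since it says nothing
about the coefficients for which both inequalities in \eqref{range} are strict.

The interval \eqref{range} is empty when $a+b+c+d<|\lambda|$, and it has no interior
integer when $a+b+c+d\le|\lambda|+1$. This gives the following consequence.

\begin{cor}\label{lowest}
Grade $N_\lambda$ by the total degree in $\alpha,\beta,\gamma,\delta$. Its components of
degree less than $|\lambda|$ vanish, and its components of degrees $|\lambda|$ and
$|\lambda|+1$ lie in $\mathbb N[\xi,\alpha,\beta,\gamma,\delta,q]$.
\end{cor}

Our second result, Theorem \ref{macdonald}, identifies the component of degree
$|\lambda|$ in terms of a modified Macdonald polynomial.

Two ideas in the proof come from earlier work. We deduce total positivity from
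tridiagonal production matrices, as in the work of P\'etr\'eolle, Sokal and Zhu
\cite{PSZ}. Also, Cho, Kim and Kim \cite{CKK} handled the denominators by letting their
lattice depend on the degree. In the same spirit our matrices depend on $m$, and the
production matrix changes at every step.

\section{A Proof of Theorem \ref{main}}\label{sec:proof}

We begin by inserting two parameters into \eqref{bulk}, so that the coefficients in
Theorem \ref{main} are those which survive when one of the parameters is zero. We then
write the specialized numerator as a minor of a product of two triangular matrices. The
first matrix is totally positive, and the relevant minors of the second have a product
formula.

We use the notation $[n]=1+q+\cdots+q^{n-1}$, $[n]!=[1][2]\cdots[n]$,
$(q)_n=(1-q)^n[n]!$ and $\qbin nk=[n]!/([k]![n-k]!)$. Let $\varepsilon$ and $\eta$ be
indeterminates.

\begin{lem}\label{scaling}
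There is a unique $F(\varepsilon,\eta)$-linear functional
$\langle\cdot\rangle_{\varepsilon,\eta}$ that sends $1$ to $1$ and satisfies
\eqref{boundary} and
\begin{equation}\label{bulk2}
\langle w(DE-qED)w'\rangle_{\varepsilon,\eta}
=\langle w(\eta D+\varepsilon E)w'\rangle_{\varepsilon,\eta}.
\end{equation}
Its values on words lie in $F[\varepsilon,\eta]$.
\end{lem}

\begin{proof}
For a word $w$ with $j$ letters $D$ and $i$ letters $E$, evaluate $\langle w\rangle$ at
the rates $(\eta\alpha,\varepsilon\beta,\varepsilon\gamma,\eta\delta)$ and multiply by
$\varepsilon^j\eta^i$. The resulting functional satisfies the required relations.

Now take any functional satisfying these relations, and fix $n\ge1$. We work modulo the
$F[\varepsilon,\eta]$-span of its values on words of length less than $n$. Let $f_i$ be
its value on $E^iD^{n-i}$. By \eqref{bulk2}, its value on any word of length $n$ is
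congruent to a power of $q$ times some $f_i$. Applying \eqref{boundary} to
$w=E^iD^{n-1-i}$ gives
\[
\alpha f_{i+1}-\gamma q^if_i\equiv0,\qquad \beta f_i-\delta q^{n-1-i}f_{i+1}\equiv0
\qquad(0\le i<n).
\]
Since $\alpha\beta-\gamma\delta q^{n-1}$ is invertible in $F$, each $f_i$ is an explicit
$F[\varepsilon,\eta]$-linear combination of values on shorter words. Both remaining
claims follow by induction on $n$.
\end{proof}

Let $X=D+E$, and define $N_\lambda(\varepsilon,\eta)$ by \eqref{defM} with $Z_n$ replaced
by $\langle X^n\rangle_{\varepsilon,\eta}$. By the construction above,
$\langle X^n\rangle_{\varepsilon,\eta}$ is $\eta^n$ times $Z_n$, evaluated at
$\xi=\varepsilon/\eta$ and at the rescaled rates. The rescaling multiplies each factor
$\alpha\beta-\gamma\delta q^l$ by $\varepsilon\eta$. Hence
\begin{equation}\label{graded}
N_\lambda(\varepsilon,\eta)=\sum_{a,b,c,d,e}N_\lambda^{a,b,c,d,e}(q)\,
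\alpha^a\beta^b\gamma^c\delta^d\,\varepsilon^{\,e+b+c-|\lambda|}\,\eta^{\,a+d-e}.
\end{equation}
Reversing words and exchanging $D$ with $E$ transforms the relations of Lemma
\ref{scaling} by the substitution
\begin{equation}\label{symmetry}
\alpha\leftrightarrow\beta,\qquad\gamma\leftrightarrow\delta,\qquad
\varepsilon\leftrightarrow\eta .
\end{equation}
This operation fixes $X^n$. By uniqueness, $N_\lambda(\varepsilon,\eta)$ is invariant
under \eqref{symmetry}.

We turn to the functional $\langle\cdot\rangle_{\varepsilon,0}$, which exists by Lemma
\ref{scaling}. Set
\[
\kappa=\frac{\varepsilon}{1-q},\qquad U=1+\gamma\kappa,\qquad V=1-\beta\kappa,\qquad
\Pi_{m,n}=\prod_{l=0}^{n-1}(\alpha\beta-\gamma\delta q^{m-1+l}).
\]
For a formal power series $f$ in $s$, let $\{f\}_n$ be $[n]!$ times its coefficient of
$s^n$. Define
\[
\Phi(x,y;s)=\sum_{n\ge0}(x+y)(x+yq)\cdots(x+yq^{n-1})\frac{s^n}{[n]!}.
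\]
Comparing coefficients of $s^n$ shows that
\begin{equation}\label{contiguous}
\begin{aligned}
\Phi(x,y;s)&=\bigl(1+(1-q)ys\bigr)\,\Phi(x,qy;s),\\
\Phi(x,y;qs)&=\bigl(1-(1-q)xs\bigr)\,\Phi(x,qy;s).
\end{aligned}
\end{equation}
For $m\ge1$, put
\[
\psi_m=\Phi(\alpha V,\delta q^{m-1}U;s),\qquad
\chi_m=\Phi(\beta U,\gamma q^{m-1}V;s),\qquad \varphi_m=\psi_m\chi_m .
\]

\begin{lem}\label{moments}
Let $\mu_n=\langle(X-\kappa)^n\rangle_{\varepsilon,0}$. Then
$\mu_n=\{\varphi_1\}_n/\Pi_{1,n}$.
\end{lem}

\begin{proof}
Let $D'=D-\kappa$. For $\eta=0$, relation \eqref{bulk2} becomes $D'E=qED'$. Put
$f_{i,j}=\langle E^i(D')^j\rangle_{\varepsilon,0}$. The relations \eqref{boundary} give
\[
\alpha f_{i+1,j}-\gamma q^if_{i,j+1}=Uf_{i,j},\qquad
\beta f_{i,j+1}-\delta q^jf_{i+1,j}=Vf_{i,j}.
\]
Solving for $f_{i+1,j}$ and $f_{i,j+1}$ and using $f_{0,0}=1$, we obtain
\[
f_{i,j}=\frac1{\Pi_{1,i+j}}\prod_{l=0}^{i-1}(\beta U+\gamma q^lV)
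\prod_{l=0}^{j-1}(\alpha V+\delta q^lU)
=\frac{\{\chi_1\}_i\{\psi_1\}_j}{\Pi_{1,i+j}}.
\]
The $q$-binomial theorem for $D'E=qED'$ gives $\mu_n=\sum_i\qbin ni f_{i,n-i}$, which is
the stated expression.
\end{proof}

Lemma \ref{moments} is a form of the classical expression for the moments of the big
$q$-Jacobi weight. The next lemma describes the span of $m$ consecutive shifts of this
sequence. All spans are taken over $F(\varepsilon)$.

\begin{lem}\label{span}
For $m\ge1$, the sequences $(\mu_{n+j})_{n\ge0}$ with $0\le j<m$ form a basis of
\[
\mathcal S_m=\Bigl\{\bigl(\{\varphi_mg\}_n/\Pi_{m,n}\bigr)_{n\ge0}\;:\;
g\text{ is a polynomial in $s$ with }\deg g<m\Bigr\}.
\]
\end{lem}

\begin{proof}
By \eqref{contiguous}, we have $\varphi_m(s)=P(s)\varphi_{m+1}(s)$ and
$\varphi_m(qs)=Q(s)\varphi_{m+1}(s)$, where
\begin{align*}
P(s)&=\bigl(1+(1-q)\delta q^{m-1}Us\bigr)\bigl(1+(1-q)\gamma q^{m-1}Vs\bigr),\\
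Q(s)&=\bigl(1-(1-q)\alpha Vs\bigr)\bigl(1-(1-q)\beta Us\bigr).
\end{align*}
With $\omega=\alpha\beta-\gamma\delta q^{m-1}$, we also have
\begin{equation}\label{Pi}
\Pi_{m,n+1}=\omega\,\Pi_{m+1,n}=(\alpha\beta-\gamma\delta q^{m-1+n})\,\Pi_{m,n}.
\end{equation}
Let $\sigma_n=\{\varphi_mg\}_n/\Pi_{m,n}$ with $\deg g<m$. These identities give
\[
\sigma_{n+1}=\frac{\{\varphi_{m+1}g_1\}_n}{\Pi_{m+1,n}},\qquad
\sigma_n=\frac{\{\varphi_{m+1}g_2\}_n}{\Pi_{m+1,n}},
\]
where
\[
g_1=\frac{P(s)g(s)-Q(s)g(qs)}{\omega(1-q)s},\qquad
g_2=\frac{\alpha\beta P(s)g(s)-\gamma\delta q^{m-1}Q(s)g(qs)}{\omega}.
\]
Since $P(0)=Q(0)$, the function $g_1$ is a polynomial of degree at most $m$. In each of
the two terms in the numerator of $g_2$, the coefficient of $s^{m+1}$ is
$(1-q)^2\alpha\beta\gamma\delta q^{2m-2}UV$ times the coefficient of $s^{m-1}$ in $g$.
So $\deg g_2\le m$ as well. Thus $\mathcal S_{m+1}$ contains every sequence in
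$\mathcal S_m$ together with its shift. By Lemma \ref{moments} and induction, the $m$
given sequences lie in $\mathcal S_m$.

Since $\dim\mathcal S_m=m$, it remains to prove linear independence. Suppose that
$\sum_{j=0}^rc_j\mu_{n+j}=0$ for all $n$, with $c_r\ne0$. We may assume that the $c_j$
lie in $\mathbb Q(q)[\alpha,\beta,\gamma,\delta,\varepsilon]$. In this ring the elements
$\pi_n=\alpha\beta-\gamma\delta q^{n-1}$ are pairwise non-associate primes. Multiplying
the relation by $\Pi_{1,n+r}$ shows that $\pi_{n+r}$ divides $c_r\{\varphi_1\}_{n+r}$ for
$n\ge1$. At $\beta=\gamma=\delta=0$ we have $\pi_{n+r}=0$ and
$\{\varphi_1\}_{n+r}=\alpha^{n+r}$. So $\pi_{n+r}$ does not divide $\{\varphi_1\}_{n+r}$.
It follows that $c_r$ has infinitely many non-associate prime divisors, which is
impossible.
\end{proof}

To pass from $X-\kappa$ back to $X$, define linear functionals on power series by
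\[
R_{m,n}(f)=\sum_{j=0}^n\binom nj\kappa^{n-j}\,\frac{\Pi_{m,n}}{\Pi_{m,j}}\,\{f\}_j .
\]
Let $T^{(m)}$, $A^{(m)}$ and $C^{(m)}$ be the matrices, with rows and columns indexed by
the nonnegative integers, whose entries are
\[
T^{(m)}_{n,k}=R_{m,n}\Bigl(\varphi_m\frac{s^k}{[k]!}\Bigr),\qquad
A^{(m)}_{n,k}=R_{m,n}\Bigl(\psi_m\frac{s^k}{[k]!}\Bigr),\qquad
C^{(m)}_{n,k}=\Bigl\{\chi_m\frac{s^k}{[k]!}\Bigr\}_n .
\]
All three are lower unitriangular. Since $\chi_ms^k/[k]!=\sum_jC^{(m)}_{j,k}s^j/[j]!$, we
have
\begin{equation}\label{factor}
T^{(m)}=A^{(m)}C^{(m)}.
\end{equation}

\begin{prop}\label{minor}
The Laurent polynomial $N_\lambda(\varepsilon,\eta)$ contains no negative power of
$\eta$, and
\[
N_\lambda(\varepsilon,0)=\det\bigl(T^{(m)}_{\lambda_i+m-i,\,m-j}\bigr)_{i,j=1}^m .
\]
\end{prop}

\begin{proof}
The polynomials $X^j$ and $(X-\kappa)^j$ with $0\le j<m$ are related by a unitriangular
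matrix, and
\[
\langle X^n(X-\kappa)^j\rangle_{\varepsilon,0}=\sum_{i=0}^n\binom ni\kappa^{n-i}\mu_{i+j}.
\]
By Lemma \ref{span}, there is an invertible $m\times m$ matrix $G$, independent of $n$,
such that
\[
\langle X^{n+j}\rangle_{\varepsilon,0}=\frac1{\Pi_{m,n}}\sum_{k=0}^{m-1}T^{(m)}_{n,k}G_{k,j}
\qquad(n\ge0,\ 0\le j<m).
\]
Taking $n=0,\ldots,m-1$, we see that the Hankel determinant in the denominator of
\eqref{defM} is nonzero at $\eta=0$. Therefore $N_\lambda(\varepsilon,\eta)$ is regular at
$\eta=0$, and its value there can be computed from $\langle\cdot\rangle_{\varepsilon,0}$.
In the ratio of the two determinants $\det G$ cancels, leaving
\[
\det\bigl(T^{(m)}_{\lambda_i+m-i,\,m-j}\bigr)_{i,j=1}^m\;
\prod_{i=1}^m\frac{\Pi_{m,m-i}}{\Pi_{m,\lambda_i+m-i}}.
\]
Finally,
$\Pi_{m,\lambda_i+m-i}/\Pi_{m,m-i}=\prod_{j=1}^{\lambda_i}(\alpha\beta-\gamma\delta q^{2m-2-i+j})$,
and these are the factors in \eqref{defM}.
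\end{proof}

We now study the two factors in \eqref{factor}, beginning with $C^{(m)}$.

\begin{lem}\label{C}
For every partition $\nu=(\nu_1,\ldots,\nu_m)$,
\[
\det\bigl(C^{(m)}_{\nu_i+m-i,\,m-j}\bigr)_{i,j=1}^m
=s_\nu(1,q,\ldots,q^{m-1})\prod_{(i,j)\in\nu}z_{m-1-i+j},
\]
where $z_l=\beta+\gamma q^l+\beta\gamma\varepsilon[l]$ for $l\ge0$.
\end{lem}

\begin{proof}
We have $C^{(m)}_{n,k}=h_{n-k}\,(q)_n/(q)_k$, where $h_r=0$ for $r<0$ and
\[
h_r=\frac1{(q)_r}\prod_{l=0}^{r-1}(\beta U+\gamma Vq^{m-1+l})\qquad(r\ge0).
\]
So the determinant equals $\det(h_{\nu_i-i+j})\prod_{(i,j)\in\nu}(1-q^{m-i+j})$. Write
$n(\nu)=\sum_i(i-1)\nu_i$, and let $\mathrm{hk}(i,j)$ be the hook length of the cell
$(i,j)$. By the Jacobi--Trudi identity and \cite[I.3, Examples 1 and 3]{Mac},
\begin{align}
\det(h_{\nu_i-i+j})&=q^{n(\nu)}\prod_{(i,j)\in\nu}
\frac{\beta U+\gamma Vq^{m-1-i+j}}{1-q^{\mathrm{hk}(i,j)}},\notag\\
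s_\nu(1,q,\ldots,q^{m-1})&=q^{n(\nu)}\prod_{(i,j)\in\nu}
\frac{1-q^{m-i+j}}{1-q^{\mathrm{hk}(i,j)}}.\label{hookcontent}
\end{align}
Every cell satisfies $m-1-i+j\ge0$, and
$\beta U+\gamma Vq^l=\beta+\gamma q^l+\beta\gamma\kappa(1-q^l)=z_l$. The lemma follows.
\end{proof}

The definition of $A^{(m)}$ involves both negative signs and powers of $(1-q)^{-1}$.
They disappear once we compare $A^{(m)}$ with $A^{(m+1)}$. Let $J=J(x,y,u,v)$ be the
tridiagonal matrix with entries
\begin{align*}
J_{k,k+1}&=1,\\
J_{k,k}&=xq^k+y+(u+v)[k],\\
J_{k,k-1}&=[k]\bigl(uv[k-1]+uy+vxq^{k-1}\bigr).
\end{align*}

\begin{lem}\label{production}
Let $J^{(m)}=J(\alpha,\ \delta q^{m-1},\ \alpha\beta\varepsilon,\ \gamma\delta q^{m-1}\varepsilon)$.
For $m\ge1$ and $n,k\ge0$,
\[
A^{(m)}_{n+1,k}=\sum_{j\ge0}A^{(m+1)}_{n,j}J^{(m)}_{j,k}.
\]
\end{lem}

\begin{proof}
Let $x,y,u,v$ be the four arguments of $J^{(m)}$, and define
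\[
(Lf)(s)=\frac{(1+us)f(s)-(1+vs)f(qs)}{(1-q)s}.
\]
Then $\{Lf\}_j=\{f\}_{j+1}+\kappa(\alpha\beta-\gamma\delta q^{m-1+j})\{f\}_j$. By
\eqref{Pi} and Pascal's rule,
\begin{equation}\label{RL}
R_{m+1,n}(Lf)=\sum_{j=0}^n\binom nj\kappa^{n-j}\,\Pi_{m,n+1}
\left(\frac{\{f\}_{j+1}}{\Pi_{m,j+1}}+\kappa\frac{\{f\}_j}{\Pi_{m,j}}\right)
=R_{m,n+1}(f).
\end{equation}
We have $(1-q)\delta q^{m-1}U=(1-q)y+v$ and $(1-q)\alpha V=(1-q)x-u$. So
\eqref{contiguous} becomes
\begin{align*}
\psi_m(s)&=\bigl(1+vs+(1-q)ys\bigr)\psi_{m+1}(s),\\
\psi_m(qs)&=\bigl(1+us-(1-q)xs\bigr)\psi_{m+1}(s).
\end{align*}
Consequently, for any power series $g$,
\[
\frac{L(\psi_mg)}{\psi_{m+1}}
=(1+us)(1+vs)\frac{g(s)-g(qs)}{(1-q)s}+y(1+us)g(s)+x(1+vs)g(qs).
\]
For $g=s^k/[k]!$, the right-hand side is $\sum_jJ^{(m)}_{j,k}s^j/[j]!$. Applying
\eqref{RL} to $f=\psi_ms^k/[k]!$ finishes the proof.
\end{proof}

We call a matrix of polynomials totally positive if all its minors have nonnegative
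integer coefficients.

\begin{lem}\label{J}
The matrix $J(x,y,u,v)$ is totally positive in the variables $x,y,u,v,q$.
\end{lem}

\begin{proof}
We first reduce to principal minors on intervals, as is standard for tridiagonal
matrices. Consider the minor with rows $i_1<\cdots<i_r$ and columns $j_1<\cdots<j_r$.
Suppose that $i_t<j_t$ for some $t$. Then $J_{i_a,j_b}=0$ whenever $a\le t\le b$ and
$(a,b)\ne(t,t)$. The submatrix is therefore block triangular, and the minor is
$J_{i_t,j_t}$ times two smaller minors. The case $i_t>j_t$ is the transpose of this one.
A principal minor is the product of the principal minors on the maximal intervals of its
index set.

So let $I$ be an interval of nonnegative integers. The principal minor on $I$ is a sum
over the matchings of the path $I$, in which an unmatched vertex $k$ has weight $J_{k,k}$
and an edge $\{k-1,k\}$ has weight $-J_{k,k-1}$. Expand these weights by giving each
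vertex $k$ one of three marks: $\mathsf x$ with weight $xq^k$, $\mathsf y$ with weight
$y$, or blank with weight $[k]$. An unmatched blank receives the additional factor
$u+v$. The right end of an edge must be blank, and the edge receives the additional
factor $-v$, $-u$ or $-uv$ according as its left end is $\mathsf x$, $\mathsf y$ or
blank.

Fix the marks and sum the additional factors over all matchings. The sum factors over
the maximal runs of blanks. Let $H_l$ be the sum over the matchings inside a run of
length $l$. Then $H_0=1$, $H_1=u+v$ and $H_l=(u+v)H_{l-1}-uvH_{l-2}$, so
$H_l=u^l+u^{l-1}v+\cdots+v^l$. There are three cases for a run of length $l$.
\begin{itemize}
\item The run starts at the first vertex of $I$. It contributes $H_l$.
\item The run follows a mark $\mathsf x$. It contributes $H_l-vH_{l-1}=u^l$.
\item The run follows a mark $\mathsf y$. It contributes $H_l-uH_{l-1}=v^l$.
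\end{itemize}
Every marking thus contributes a polynomial with nonnegative integer coefficients.
\end{proof}

\begin{prop}\label{A}
For every $m\ge1$, the matrix $A^{(m)}$ is totally positive in the variables
$\alpha,\beta,\gamma,\delta,\varepsilon,q$.
\end{prop}

\begin{proof}
We use induction on the largest row index of the minor, for all $m$ at once. Row $0$ of
$A^{(m)}$ is $(1,0,0,\ldots)$. So a minor that uses row $0$ is either zero or equal to
the minor obtained by deleting row $0$ and column $0$, the empty minor being $1$. We may
therefore assume that all row indices are positive. By Lemma \ref{production} and the
Cauchy--Binet formula, the minor is then a finite sum of products of a minor of
$A^{(m+1)}$, with every row index lowered by one, and a minor of $J^{(m)}$. The claim
follows from the induction hypothesis and Lemma \ref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
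By Proposition \ref{minor}, equation \eqref{factor}, the Cauchy--Binet formula and Lemma
\ref{C},
\begin{equation}\label{formula}
N_\lambda(\varepsilon,0)=\sum_{\nu\subseteq\lambda}
\det\bigl(A^{(m)}_{\lambda_i+m-i,\,\nu_j+m-j}\bigr)_{i,j=1}^m\;
s_\nu(1,q,\ldots,q^{m-1})\prod_{(i,j)\in\nu}z_{m-1-i+j}.
\end{equation}
By Proposition \ref{A}, the right-hand side lies in
$\mathbb N[\alpha,\beta,\gamma,\delta,\varepsilon,q]$.

Distinct tuples $(a,b,c,d,e)$ give distinct monomials in \eqref{graded}. Since no
negative power of $\eta$ occurs there, every nonzero term has $e\le a+d$. The terms with
$e=a+d$ are exactly those of $N_\lambda(\varepsilon,0)$, so their coefficients lie in
$\mathbb N[q]$. By the symmetry \eqref{symmetry}, no negative power of $\varepsilon$
occurs either, and $N_\lambda(0,\eta)$ has nonnegative integer coefficients. This gives
the inequality $e\ge|\lambda|-b-c$ and the positivity in the case of equality.
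\end{proof}

\begin{example}
Let $m=2$ and $\lambda=(1,1)$. The partitions $\nu=\emptyset$, $(1)$ and $(1,1)$ in
\eqref{formula} give the three lines of
\begin{align*}
N_{(1,1)}(\varepsilon,0)={}&q(\alpha+\delta)(\alpha+\delta q)
+\varepsilon(\alpha^2\beta+\gamma\delta^2q^2)\\
&+(1+q)(\alpha+\delta q)(\beta+\gamma q+\beta\gamma\varepsilon)\\
&+q(\beta+\gamma)(\beta+\gamma q+\beta\gamma\varepsilon).
\end{align*}
This agrees with the terms having $e=a+d$ in the polynomial
$N_{(1,1)}=\widetilde\nu^{Z}_{2,0}$ displayed in \cite{CKK}.
\end{example}

\section{The lowest component and modified Macdonald polynomials}\label{sec:lowest}

Corollary \ref{lowest} shows that the component of $N_\lambda$ of degree $|\lambda|$ in
the rates has nonnegative coefficients. In this section we denote it by
$N_\lambda^{\mathrm{low}}$ and compute it in closed form.

For a symmetric function $f$, let $f^{(q)}$ be its image under the ring homomorphism
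that sends each power sum $p_r$ to $p_r/(1-q^r)$. Let $\mathcal J_\lambda(q,t)$ be the
integral form of the Macdonald polynomial \cite[VI.8]{Mac}. The modified Macdonald
polynomial and the modified $(q,t)$-Kostka polynomials are defined by
\[
\widetilde H_\lambda(q,t)=t^{n(\lambda)}\mathcal J_\lambda(q,t^{-1})^{(1/t)}
=\sum_{|\mu|=|\lambda|}\widetilde K_{\mu\lambda}(q,t)\,s_\mu .
\]
Since $\mathcal J_\lambda(q,q)=s_\lambda\prod_{(i,j)\in\lambda}(1-q^{\mathrm{hk}(i,j)})$,
we have
\begin{equation}\label{Hspecial}
\widetilde H_\lambda(q,q^{-1})
=q^{-n(\lambda)}\,s_\lambda^{(q)}\prod_{(i,j)\in\lambda}(1-q^{\mathrm{hk}(i,j)}).
\end{equation}
We write $f(x_1,x_2\mid y_1,y_2)$ for the image of $f$ under
$p_r\mapsto x_1^r+x_2^r-(-y_1)^r-(-y_2)^r$. Thus $s_\mu(x_1,x_2\mid y_1,y_2)$ is the
supersymmetric Schur polynomial.

\begin{thm}\label{macdonald}
For every partition $\lambda=(\lambda_1,\ldots,\lambda_m)$,
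\[
N_\lambda^{\mathrm{low}}=s_\lambda(1,q,\ldots,q^{m-1})
\sum_{|\mu|=|\lambda|}\widetilde K_{\mu\lambda}(q,q^{-1})\,
s_\mu\bigl(\xi\alpha,\beta\mid\gamma q^{m-1},\xi\delta q^{m-1}\bigr).
\]
\end{thm}

\begin{proof}
By \eqref{range}, the terms of $N_\lambda^{\mathrm{low}}$ are those with
$e=a+d=|\lambda|-b-c$. In view of \eqref{graded}, $N_\lambda^{\mathrm{low}}$ is obtained
from $N_\lambda(0,0)$ by replacing $\alpha$ with $\xi\alpha$ and $\delta$ with
$\xi\delta$.

At $\varepsilon=0$ we have $\kappa=0$ and $U=V=1$. Hence
$T^{(m)}_{n,k}=g_{n-k}\,(q)_n/(q)_k$, where $g_r$ is the coefficient of $s^r$ in
$\varphi_m(s/(1-q))$. By the $q$-binomial theorem,
\[
\sum_{r\ge0}g_rs^r=\prod_{l\ge0}
\frac{(1+\gamma q^{m-1+l}s)(1+\delta q^{m-1+l}s)}{(1-\alpha q^ls)(1-\beta q^ls)}.
\]
Taking logarithms shows that
$g_r=s_{(r)}^{(q)}(\alpha,\beta\mid\gamma q^{m-1},\delta q^{m-1})$. By Proposition
\ref{minor} and the Jacobi--Trudi identity,
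\[
N_\lambda(0,0)=s_\lambda^{(q)}(\alpha,\beta\mid\gamma q^{m-1},\delta q^{m-1})
\prod_{(i,j)\in\lambda}(1-q^{m-i+j}).
\]
The theorem now follows from \eqref{hookcontent} and \eqref{Hspecial}.
\end{proof}

Haiman \cite{Haiman} proved that $\widetilde K_{\mu\lambda}(q,t)\in\mathbb N[q,t]$. So the
lowest component has a stronger property than the one predicted by Conjecture
\ref{rains}: it is an $\mathbb N[q,q^{-1}]$-linear combination of the supersymmetric Schur
polynomials in Theorem \ref{macdonald}.

\begin{thebibliography}{99}

\bibitem{CZ} J.~N. Chen and R.~D.~P. Zhou, On the sign-imbalance of permutation tableaux,
arXiv preprint, 2016.

\bibitem{CKK} Y. Cho, D. Kim and J.~S. Kim, Askey--Wilson polynomials with ASEP
parameters, arXiv:2609.24091.

\bibitem{CKKLLS} Y. Cho, D. Kim, J.~S. Kim, H. Lee, J. Liu and M. Song, An explicit
formula for Koornwinder moments and Rains' positivity conjecture, arXiv:2606.14241.

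\bibitem{CK} S. Corteel and J.~S. Kim, Combinatorics on permutation tableaux of type $A$
and type $B$, European J. Combin. 32 (2011), 563--579.

\bibitem{CMW} S. Corteel, O. Mandelshtam and L.~K. Williams, Combinatorics of the
two-species ASEP and Koornwinder moments, Adv. Math. 321 (2017), 160--204.

\bibitem{CW07} S. Corteel and L.~K. Williams, Tableaux combinatorics for the asymmetric
exclusion process, Adv. in Appl. Math. 39 (2007), 293--310.

\bibitem{CW11} S. Corteel and L.~K. Williams, Tableaux combinatorics for the asymmetric
exclusion process and Askey--Wilson polynomials, Duke Math. J. 159 (2011), 385--415.

\bibitem{CW18} S. Corteel and L.~K. Williams, Macdonald--Koornwinder moments and the
two-species exclusion process, Selecta Math. 24 (2018), 2275--2317; corrected version,
arXiv:1505.00843.

\bibitem{DEHP} B. Derrida, M.~R. Evans, V. Hakim and V. Pasquier, Exact solution of a 1D
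asymmetric exclusion model using a matrix formulation, J. Phys. A 26 (1993), 1493--1517.

\bibitem{Haiman} M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity
conjecture, J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem{Kim} D. Kim, Combinatorial formulas for the coefficients of the
Al-Salam--Chihara polynomials, arXiv:2002.01518.

\bibitem{Mac} I.~G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford
University Press, 1995.

\bibitem{PSZ} M. P\'etr\'eolle, A.~D. Sokal and B.-X. Zhu, Lattice paths and branched
continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and
Thron--Rogers polynomials, with coefficientwise Hankel-total positivity,
arXiv:1807.03271.

\bibitem{SW} E. Steingr\'{\i}msson and L.~K. Williams, Permutation tableaux and
permutation patterns, J. Combin. Theory Ser. A 114 (2007), 211--234.

\bibitem{USW} M. Uchiyama, T. Sasamoto and M. Wadati, Asymmetric simple exclusion process
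with open boundaries and Askey--Wilson polynomials, J. Phys. A 37 (2004), 4985--5002.

\end{thebibliography}

\end{document}
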